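\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,bm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent{\em Proof. \ }}
\newcommand{\done}{\hspace*{\fill}$\boxtimes$\par\vspace*{2ex}}

\begin{document}

\title{Badly approximable points on planar curves:\\ a short proof of winning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An, Beresnevich and Velani proved that the weighted inhomogeneous badly approximable points on a $C^{(2)}$ planar curve with nowhere vanishing curvature form a winning set for Schmidt's game. We give a short proof from first principles. The strategy is explicit: at each stage the winning player moves away from a bounded number of best approximations. Its analysis rests on two cross products and one subtraction. The same argument gives their theorems for straight lines and for the whole plane, in each case with winning constant $1/2$.
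\end{abstract}

{\small
\noindent\emph{Key words and phrases}: badly approximable points, planar curves, inhomogeneous approximation, Schmidt games

\medskip

\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11J20
}

\section{Introduction}

The {\em badly approximable} numbers are those $x\in\RR$ for which $\inf_{q\in\NN}q\|qx\|>0$, where $\|x\|:=\min_{p\in\ZZ}|x-p|$. In the plane there is one such notion for each pair of weights
\begin{equation}\label{weights}
i,j>0,\qquad i+j=1.
\end{equation}
Namely, $\Bad(i,j)$ consists of the points $(x,y)\in\RR^2$ with
$$
\inf_{q\in\NN}\ q\,\max\{\|qx\|^{1/i},\|qy\|^{1/j}\}\ >\ 0 .
$$
Schmidt \cite{S66} showed that $\Bad(\frac12,\frac12)$ is winning for the game recalled in \S\ref{games}. This property implies full Hausdorff dimension and, for a fixed winning constant, survives countable intersections. For general weights, full dimension is due to Pollington and Velani \cite{PV}. Schmidt's conjecture that any two of these sets intersect was settled by Badziahin, Pollington and Velani \cite{BPV}, after which An \cite{An13,An16} obtained the winning property, first on suitable vertical lines and then in the plane.

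Davenport \cite{Dav} asked about badly approximable points on a curve
$$
\CCC_f:=\{(x,f(x)):x\in I\},
$$
where $I\subset\RR$ is an interval. His question was answered by Badziahin and Velani \cite{BV} and by Beresnevich \cite{Ber}.

\begin{known}\label{thmA}
Suppose that $f\in C^{(2)}(I)$ is not affine. If the weights $(i_t,j_t)$, $t\in\NN$, satisfy \eqref{weights} and $\inf_t\min\{i_t,j_t\}>0$, then $\CCC_f\cap\bigcap_t\Bad(i_t,j_t)$ has Hausdorff dimension one.
\end{known}

An, Beresnevich and Velani \cite{ABV} upgraded Theorem \ref{thmA} to a winning statement, which makes the condition on the infimum unnecessary, and extended it to inhomogeneous approximation. Later work has dealt with higher dimensions and stronger games. Beresnevich, Nesharim and Yang \cite{BNY21,BNY22} treat $\RR^n$ and analytic curves in $\RR^n$, Datta and Shao treat the inhomogeneous versions \cite{DS1,DS2} and analytic manifolds \cite{DS3}, and Wu \cite{Wu} treats matrices. These papers rely on quantitative non-divergence estimates for fractal measures, and on curves they require analyticity. As far as we know, the argument of \cite{ABV} has remained the only route to winning on $C^{(2)}$ curves. The purpose of this note is to give a much shorter one.

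\subsection{Inhomogeneous $\Bad(i,j)$ and the statements proved}

Given $\bm\theta=(\gamma,\delta)\in\RR^2$, write $\Bad_{\bm\theta}(i,j)$ for the set of $(x,y)\in\RR^2$ with
$$
\inf_{q\in\NN}\ q\,\max\{\|qx-\gamma\|^{1/i},\|qy-\delta\|^{1/j}\}\ >\ 0 .
$$
From now on we fix weights $(i,j)$ as in \eqref{weights}, a point $\bm\theta\in\RR^2$ and a number $\alpha\in(0,\frac12]$, and we put
$$
\sigma:=\min\{i,j\},\qquad \tau:=\max\{i,j\}.
$$
The following is the main theorem of \cite{ABV}, together with its winning constant.

\begin{theorem}\label{thm1}
Suppose that $f\in C^{(2)}(I)$ and that $f''$ has no zero in $I$. Then $\Bad_{\bm\theta}(i,j)\cap\CCC_f$ is $\alpha$-winning in $\CCC_f$, and its projection to the $x$-axis is $\alpha$-winning in $I$.
\end{theorem}

\noindent{\em Remark 1.} The proof in \cite{ABV} uses Minkowski's theorem to attach a line to every rational point near the curve. It estimates the set on which such a line is close to the curve, with a separate treatment of nearly tangent lines, and sorts the points into a two-parameter family of classes. A counting recursion and a combinatorial proposition on rooted trees then show that a strategy exists. None of these steps is needed here. We write the strategy down, and show that whenever a certain lattice minimum falls to a record low $\lambda$, one has $\lambda\ll\lambda^2$. The proof occupies \S\S\ref{main}--\ref{inhom} and quotes nothing beyond elementary calculus.

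\vspace*{2ex}

\noindent{\em Remark 2.} Several of the ingredients are old. Passing from nearby rational points to a line through them is the idea of the simplex lemma, which goes back to Davenport and Schmidt; see \cite{PV}. Intersecting two lines to obtain a rational point that has already been avoided is central to \cite{BPV,An13,An16,ABV}, and Lemma \ref{key} is our counterpart of \cite[Lemma 4.2]{ABV} (numbered as in the arXiv version). Schmidt played against a system and its dual simultaneously in \cite{S69}, and shared out the moves of a game according to powers of two in \cite{S66}, to handle countable intersections. Measuring functions by their maximum on an interval, under a growth bound such as Lemma \ref{growth}, is familiar from \cite{KM}. Repeated halving, as in Lemma \ref{secure}, is also used in \cite{ABV}. The subtraction in \S\ref{inhom} is the device of \cite{BerVel,ABV}; see also \cite{ET}. What we believe to be new is the look-ahead rule (S2) in \S\ref{strategy}, which replaces all the counting, and the argument of \S\ref{hom} built on it.

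\vspace*{2ex}

Minor changes give the other two theorems of \cite{ABV}.

\begin{theorem}\label{thm2}
Let $f(x)=ax+b$ on $I=\RR$, with $a\ne0$. Suppose that
\begin{equation}\label{dio}
\liminf_{q\to\infty}\ q^{\frac1\sigma-\epsilon}\max\{\|qa\|,\|qb\|\}\ >\ 0,
\end{equation}
where either $\epsilon>0$, or $\epsilon=0$ and $a\in\QQ$. Then the conclusion of Theorem \ref{thm1} holds.
\end{theorem}

\begin{theorem}\label{thm3}
The set $\Bad_{\bm\theta}(i,j)$ is $\alpha$-winning in $\RR^2$.
\end{theorem}

\noindent{\em Remark 3.} In \cite{ABV}, Theorem \ref{thm3} is proved for $\alpha=(30\sqrt2)^{-1}$, and it is noted that the method of Nesharim and Simmons \cite{NS} yields the stronger property of hyperplane absolute winning; see also \cite{DS2}. Our contribution to all three theorems is the proof.

\section{The main strategy}\label{main}

This section describes the strategy and reduces Theorem \ref{thm1} to two lower bounds for the lengths of shortest vectors.

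\subsection{Schmidt games and a basic manoeuvre}\label{games}

Let $\beta\in(0,1)$. In the $(\alpha,\beta)$-game, Bob and Alice alternately choose closed balls $\mathbf B_0\supset\mathbf A_0\supset\mathbf B_1\supset\mathbf A_1\supset\cdots$, whose diameters obey
$$
\rho(\mathbf A_k)=\alpha\,\rho(\mathbf B_k),\qquad \rho(\mathbf B_{k+1})=\beta\,\rho(\mathbf A_k).
$$
The passage from $\mathbf B_k$ to $\mathbf B_{k+1}$ is a {\em round}, and the point common to all the balls is the {\em outcome}. A set is {\em $\alpha$-winning} if, for each $\beta$, Alice can force the outcome into it.

In Theorem \ref{thm1} we regard the balls as compact intervals $J\subset I$. For the game on $I$, the quantity $\rho(J)$ is the length $|J|$. For the game on $\CCC_f$, it is the length of the arc above $J$. We treat both games at once, and the {\em halves} of an interval are always taken with respect to $\rho$. Since $\alpha\le\frac12$, Alice may move into either half of Bob's interval.

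Fix $\beta$. The function $f'$ has at most one zero. Alice uses her first move to exclude it from the interior of her interval and her second to exclude it altogether. Call Bob's next interval $J_0$. By compactness there is $\kappa\ge1$ such that
\begin{equation}\label{kappa}
\kappa^{-1}\le|f'|\le\kappa\quad\text{and}\quad\kappa^{-1}\le|f''|\le\kappa\qquad\text{on }J_0 .
\end{equation}
Let $V$ be the space of functions $F(x)=Ax+Bf(x)+C$ with $A,B,C\in\RR$, and write $|F|_J:=\max_J|F|$.

\begin{lemma}\label{growth}
There is $K\ge1$ such that, for all $F\in V$ and all intervals $J'\subset J\subset J_0$,
$$
|F|_J\ \le\ K\Big(\frac{\rho(J)}{\rho(J')}\Big)^2|F|_{J'} .
$$
\end{lemma}

\pf Write $J'=[z-h,z+h]$ and $W:=|F|_{J'}$. There are $\zeta,\xi\in J'$ with
$$
2hF'(\zeta)=F(z+h)-F(z-h),\qquad h^2F''(\xi)=F(z+h)-2F(z)+F(z-h).
$$
Thus $|F'(\zeta)|\le W/h$ and, because $F''=Bf''$, we have $|F''|\le4\kappa^2W/h^2$ throughout $J_0$. Taylor's formula at $\zeta$ gives $|F|_J\le11\kappa^2(|J|/|J'|)^2W$. Finally, length and arc length are comparable on $J_0$. \done

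The next lemma is the only thing that Alice needs to be able to do.

\begin{lemma}\label{secure}
Let $M\in\NN$ and $\eta:=K^{-1}(\alpha\beta)^{6M}$. Suppose that Bob has just chosen $J\subset J_0$, and that at most $M$ functions in $V$ are given. Within $3M$ rounds Alice can ensure that each given function $F$ satisfies $|F(x)|\ge\eta|F|_J$ for all $x$ in the current interval.
\end{lemma}

\pf Alice spends three rounds on each non-constant $F$. By Rolle's theorem, $F$ and $F'$ have at most three zeros between them. She moves twice into a half whose interior contains as few of these as possible. After that, the interior of Bob's interval contains none, so $|F|$ is monotone on it. She now moves into the half where $|F|$ is larger. There $|F(x)|\ge|F|_{J'}$, where $J'$ is the other half. Since $\rho(J')\ge(\alpha\beta)^{3M}\rho(J)$, Lemma \ref{growth} gives $|F|_{J'}\ge\eta|F|_J$. \done

\subsection{The winning strategy for Theorem \ref{thm1}}\label{strategy}

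Fix an integer $N\ge18/\sigma$, put $M:=N+6$, and let $\eta\in(0,1)$ be as in Lemma \ref{secure}. Then take an integer $\ell\ge3M$ so large that
\begin{equation}\label{R}
R:=(\alpha\beta)^{-\ell/(1+\tau)}\qquad\text{satisfies}\qquad \eta R^{\sigma}\ge1 .
\end{equation}
Let $J_n$ be Bob's interval $n\ell$ rounds after $J_0$, so that
\begin{equation}\label{Jn}
\rho(J_n)=R^{-(1+\tau)n}\rho(J_0),
\end{equation}
and abbreviate $|F|_{J_n}$ to $|F|_n$. The $\ell$ rounds leading from $J_n$ to $J_{n+1}$ form {\em stage $n$}. By Lemma \ref{secure}, at stage $n$ Alice can {\em secure} any $M$ functions $F\in V$ of her choice, by which we mean that she guarantees
\begin{equation}\label{secured}
|F|_t\ \ge\ \eta\,|F|_n\qquad\text{for all }t>n .
\end{equation}

The functions that she chooses come from points and from lines. For $v=(p,r,q)\in\RR^3$, define
$$
X_v(x):=qx-p,\qquad Y_v(x):=qf(x)-r,
$$
$$
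\|v\|_n:=\max\big\{R^{in}|X_v|_n,\ R^{jn}|Y_v|_n\big\}.
$$
Each $\|\cdot\|_n$ is a norm on $\RR^3$. With respect to this norm, let $v_n$ be a shortest non-zero vector of $\ZZ^3$ and let $u_n$ be a shortest non-zero vector of $\ZZ^3+(\gamma,\delta,0)$. Put
$$
\lambda_n:=\|v_n\|_n,\qquad \mu_n:=\|u_n\|_n .
$$
Next, for each integer $s\ge0$, let
$$
\cF_s:=\big\{Ax+Bf(x)+C\ :\ (A,B,C)\in\ZZ^3\setminus\{\mathbf 0\},\ |A|\le R^{is},\ |B|\le R^{js}\big\},
$$
and let $G_{n,s}$ be a member of $\cF_s$ for which $|\cdot|_n$ is least. It exists because $A$ and $B$ take finitely many values, and $|\cdot|_n$ tends to infinity with $|C|$. All ties are broken arbitrarily. Note that $v_n$, $u_n$ and $G_{n,s}$ are known as soon as $J_n$ has been played.

\medskip

\noindent{\bf The strategy.} At stage $n\ge0$, Alice secures the following functions, of which there are at most $M$:
\begin{itemize}
\item[(S1)] $X_v$ and $Y_v$, for $v=v_n$ and for $v=u_n$;
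\item[(S2)] if $n\ge1$, the functions $G_{n,s}$ for $s=n+d,\ n+2d,\ \ldots,\ n+(N+2)d$, where $d$ is the largest power of $2$ dividing $n$.
\end{itemize}

Rule (S2) is there because a line that is nearly tangent to the curve must be dealt with long before the stage corresponding to the size of its coefficients. As we shall see, the further ahead Alice looks, the less often she has to do so. The next two propositions hold however Bob plays against this strategy.

\begin{proposition}\label{P:hom}
We have $\inf_n\lambda_n>0$.
\end{proposition}

\begin{proposition}\label{P:inhom}
We have $\inf_n\mu_n>0$.
\end{proposition}

In what follows, the constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $f,i,j,\bm\theta,J_0$ and the parameters fixed above, including $\eta$ and $R$. They never depend on the stage, vector or function under discussion. For instance, by \eqref{kappa} and \eqref{Jn}, the oscillations (maximum minus minimum) on $J_n$ satisfy
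\begin{equation}\label{osc}
\operatorname{osc}_{J_n}X_v\ \asymp\ \operatorname{osc}_{J_n}Y_v\ \asymp\ |q|\,R^{-(1+\tau)n}\qquad\text{for all }v=(p,r,q)\in\RR^3 .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm1} modulo Proposition \ref{P:inhom}}

Let $x$ be the outcome and let $\mu:=\inf_n\mu_n>0$. Given $q\in\NN$, let $p$ and $r$ be integers nearest to $qx-\gamma$ and $qf(x)-\delta$, and put $u:=(p+\gamma,r+\delta,q)\ne\mathbf 0$. Since $x\in J_n$, it follows from \eqref{osc} that for every $n\ge0$
$$
\mu\ \le\ \|u\|_n\ \le\ \max\big\{R^{in}\|qx-\gamma\|,\ R^{jn}\|qf(x)-\delta\|\big\}+c_0\,qR^{-n},
$$
where $c_0$ is a constant. Take the least $n\ge0$ with $c_0qR^{-n}\le\mu/2$. Then the maximum is at least $\mu/2$, and so
$$
\max\big\{\|qx-\gamma\|^{1/i},\|qf(x)-\delta\|^{1/j}\big\}\ \ge\ \min\big\{(\mu/2)^{1/i},(\mu/2)^{1/j}\big\}\,R^{-n}.
$$
As $R^n\le\max\{1,2c_0R/\mu\}\,q$, we conclude that $(x,f(x))\in\Bad_{\bm\theta}(i,j)$. \done

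\section{Preliminaries for Proposition \ref{P:hom}}\label{prelim}

Since $\tau<1$, Lemma \ref{growth} and \eqref{Jn} give
\begin{equation}\label{back}
|F|_n\ \ll\ R^{4(m-n)}|F|_m\qquad(F\in V,\ \ 0\le n\le m).
\end{equation}
The functions $x$, $f(x)$, $1$ are linearly independent on $J_0$, so $|F|_0$ is a norm of the coefficient vector $(A,B,C)$. Hence
\begin{equation}\label{start}
|F|_0\ \gg\ 1\qquad(F\in\cF_t,\ \ t\ge0).
\end{equation}

\begin{lemma}\label{norms}
For $v=(p,r,q)\in\RR^3$ and $n\ge0$, we have
\begin{itemize}
\item[\rm(1)] $|q|\ll R^n\|v\|_n$;
\item[\rm(2)] $\|v\|_n\ll\|v\|_{n+1}$;
\item[\rm(3)] $\|v\|_n\le\|v\|_{n+1}$ if $v=v_n$ or $v=u_n$.
\end{itemize}
\end{lemma}

\pf One of $|X_v|_n$ and $|Y_v|_n$ is at most $R^{-\tau n}\|v\|_n$, so (1) follows from \eqref{osc}. Part (2) follows from \eqref{back}. In (3), both $X_v$ and $Y_v$ are secured at stage $n$, so $\|v\|_{n+1}\ge\eta R^\sigma\|v\|_n\ge\|v\|_n$ by \eqref{R}. \done

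We also need formulae for the line through two points and for the point on two lines. Both are checked by expanding the right hand sides.

\begin{lemma}\label{cross}
{\rm(1)} Let $v=(p,r,q)$ and $v'=(p',r',q')$, and let $F=Ax+Bf+C$, where
$$
(A,B,C):=v\times v'=(rq'-qr',\ qp'-pq',\ pr'-rp').
$$
Then
$$
A=qY_{v'}-q'Y_v,\qquad B=q'X_v-qX_{v'},\qquad F=X_vY_{v'}-X_{v'}Y_v .
$$
{\rm(2)} Let $F=Ax+Bf+C$ and $G=A'x+B'f+C'$, and let
$$
v:=(A,B,C)\times(A',B',C')=(BC'-CB',\ CA'-AC',\ AB'-BA').
$$
Then
$$
X_v=B'F-BG,\qquad Y_v=AG-A'F .
$$
\end{lemma}

\section{Proof of Proposition \ref{P:hom}}\label{hom}

The effect of rule (S2) is summed up by the following lemma, which is proved in \S\ref{keyproof}.

\begin{lemma}\label{key}
For all $t\ge0$ and $F\in\cF_t$,
$$
R^t|F|_t\ \gg\ \min\{\lambda_0,\ldots,\lambda_t\}.
$$
\end{lemma}

To deduce the proposition, it is enough to bound the record lows of the sequence $(\lambda_n)$ from below. So suppose that
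$$
\lambda:=\lambda_{t+1}\ <\ \min\{\lambda_0,\ldots,\lambda_t\}.
$$
By Lemma \ref{norms}(3) we have $\|v_t\|_{t+1}\ge\lambda_t>\lambda$, so $v_{t+1}\ne\pm v_t$. Shortest vectors are primitive, and therefore the integer vector $(A,B,C):=v_t\times v_{t+1}$ is non-zero. Let $F:=Ax+Bf+C$.

The choice of $v_t$ and Lemma \ref{norms}(2) give $\|v_t\|_t\le\|v_{t+1}\|_t\ll\lambda$. Thus, if $v=(p,r,q)$ is either of these two vectors, then
$$
|X_v|_t\ll\lambda R^{-it},\qquad |Y_v|_t\ll\lambda R^{-jt},\qquad |q|\ll\lambda R^t,
$$
the last by Lemma \ref{norms}(1). Since $i+j=1$, Lemma \ref{cross}(1) shows that, for some constant $c_1$,
$$
|A|\le c_1\lambda^2R^{it},\qquad |B|\le c_1\lambda^2R^{jt},\qquad |F|_t\le c_1\lambda^2R^{-t}.
$$
Either $c_1\lambda^2>1$, or else $F\in\cF_t$ and Lemma \ref{key} yields $\lambda\ll R^t|F|_t\ll\lambda^2$. In both cases $\lambda\gg1$, as required. \done

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

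We go back to a stage shortly before $F$ reached its present size, and intersect $F$ with a line that Alice secured at that stage.

Let $m\ge0$ be the least integer such that
\begin{equation}\label{m}
\eta\,|F|_m\ \le\ |F|_t .
\end{equation}
Clearly $m\le t$. Let $d$ be the least of $1,2,4,8,\ldots$ with $t-m\le Nd$. Then
\begin{equation}\label{d}
d\le1+\frac{2(t-m)}N\,,\qquad\text{and so}\qquad 9d\le9+\sigma(t-m).
\end{equation}
Finally, let $n$ be the unique odd multiple of $d$ with $m-2d\le n<m$. In particular, $n\ne0$.

\vspace*{2ex}

{\em Case (1): $n<0$.} \ Here $m<2d$, so $|F|_0\ll R^{8d}|F|_t$ by \eqref{back} and \eqref{m}. That is,
\begin{equation}\label{early}
R^t|F|_t\ \gg\ R^{t-8d}|F|_0 .
\end{equation}
By \eqref{d} and \eqref{start}, the right hand side is $\gg1\gg\lambda_0$.

\vspace*{2ex}

{\em Case (2): $n>0$.} \ Now $d$ is the largest power of $2$ dividing $n$, and $0<t-n\le(N+2)d$. Hence one of the indices $s$ listed in (S2) at stage $n$ satisfies $t\le s<t+d$. Let $G:=G_{n,s}$. Since $F\in\cF_t\subset\cF_s$, the choice of $G$, together with \eqref{back} and \eqref{m}, gives
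\begin{equation}\label{GF}
|G|_n\ \le\ |F|_n\ \ll\ R^{8d}|F|_t .
\end{equation}
Alice secured $G$ at stage $n$, so $|G|_t\ge\eta|G|_n$. However, $|F|_t<\eta|F|_n$ by the minimality of $m$. Thus $F$ is not a multiple of $G$, and the cross product $v$ of their coefficient vectors is a non-zero integer vector. By Lemma \ref{cross}(2),
$$
|X_v|_n\le2R^{js}|F|_n,\qquad |Y_v|_n\le2R^{is}|F|_n .
$$
Both $in+js=s-i(s-n)$ and $jn+is=s-j(s-n)$ are at most $t+d-\sigma(t-m)$. Consequently
$$
\lambda_n\ \le\ \|v\|_n\ \le\ 2R^{t+d-\sigma(t-m)}|F|_n\ \stackrel{\eqref{GF}}{\ll}\ R^{9d-\sigma(t-m)}R^t|F|_t\ \stackrel{\eqref{d}}{\ll}\ R^t|F|_t .
$$
As $0<n<t$, the lemma follows. \done

\section{The inhomogeneous case: proof of Proposition \ref{P:inhom}}\label{inhom}

Suppose that $\mu_{t+1}<\mu_t$. Then $u_{t+1}\ne u_t$ by Lemma \ref{norms}(3), so $u_{t+1}-u_t$ is a non-zero integer vector. By the choice of $u_t$ and Lemma \ref{norms}(2),
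$$
\lambda_t\ \le\ \|u_{t+1}-u_t\|_t\ \le\ 2\|u_{t+1}\|_t\ \ll\ \mu_{t+1}.
$$
In view of Proposition \ref{P:hom}, every decrease of the positive sequence $(\mu_n)$ therefore ends above a fixed positive constant. This proves Proposition \ref{P:inhom}, and with it Theorem \ref{thm1}. \done

\section{The proof of Theorem \ref{thm2}}

The curve entered the above argument only through Lemmas \ref{growth} and \ref{secure} and the estimates \eqref{osc} and \eqref{start}. We review these for $f(x)=ax+b$, taking $J_0$ to be Bob's first interval. If $\epsilon>0$, we may assume that $\epsilon\le1$, and we choose $N\ge18/(\sigma\epsilon)$.

Every $F\in V$ is now affine, with slope at most $2|F|_{J'}/|J'|$ in absolute value. So Lemma \ref{growth} holds with $K=3$, and Lemma \ref{secure} follows as before. Estimate \eqref{osc} holds because $a\ne0$. Only \eqref{start} may fail. It was used once, to obtain $R^t|F|_t\gg1$ in Case (1) of \S\ref{keyproof}, and we now recover this bound from \eqref{dio}.

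Condition \eqref{dio} prevents $a$ and $b$ from both being rational, and so it gives $\max\{\|qa\|,\|qb\|\}\gg q^{\epsilon-1/\sigma}$ for all $q\in\NN$. Let $F=Ax+Bf+C\in\cF_t$ and put $E:=A+Ba$. Then $F(x)=Ex+Bb+C$, whence
$$
|F|_0\ \gg\ \max\{|E|,|Bb+C|\}.
$$
If $B=0$ or $|E|\ge1$, this maximum is at least $1$. Otherwise $|aB|\le|A|+1\le2R^{it}$ and $|B|\le R^{jt}$, so $1\le|B|\ll R^{\sigma t}$, and the maximum is $\gg|B|^{\epsilon-1/\sigma}$. In all cases,
\begin{equation}\label{startline}
R^t|F|_0\ \gg\ R^{\sigma\epsilon t}.
\end{equation}
If $\epsilon>0$, then $8d\le8+\sigma\epsilon t$ by \eqref{d} and the choice of $N$, and the required bound follows from \eqref{early} and \eqref{startline}.

Now let $\epsilon=0$ and $a\in\QQ$. If $E\ne0$, then $|F|_0\gg|E|\gg1$ and Case (1) goes through unchanged. If $E=0$, then $F$ is constant, and $R^t|F|_t=R^t|F|_0\gg1$ by \eqref{startline}. \done

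\section{The proof of Theorem \ref{thm3}}

Replace intervals by discs and $f(x)$ by the second coordinate $y$, and let $J_0$ be Bob's first disc. Then $V$ is the space of affine functions on $\RR^2$, and \eqref{osc} and \eqref{start} are clear. Lemma \ref{growth} holds with $K=3$, since $|\nabla F|\le2|F|_{J'}/\rho(J')$. It remains to check Lemma \ref{secure}.

Let $F\in V$ be non-constant. A disc $D$ with centre $z$ contains two discs $D^+$ and $D^-$ of half its diameter, touching at $z$, such that $F\ge F(z)$ on $D^+$ and $F\le F(z)$ on $D^-$. Changing the sign of $F$ if necessary, assume that $F\ge0$ at the centre of Bob's current disc $D_1$. Alice moves into $D_1^+$, so that $F\ge0$ on the whole of Bob's next disc $D_2$. She then moves into $D_2^+$, on which $F\ge|F|_{D_2^-}$. Lemma \ref{growth} with $J'=D_2^-$ now gives Lemma \ref{secure}, and the rest of the proof of Theorem \ref{thm1} applies as it stands. \done

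\end{document}
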